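# A one-lemma proof that long detours reduce to two disjoint paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacob, Włodarczyk and Zehavi proved that Longest $(s,t)$-Detour can be solved in time $46.308^k n^{O(1)}$ on classes of digraphs where 2-Disjoint Paths is polynomial. We give a one-page proof with a slightly better bound. It rests on one exchange lemma and uses no algorithm for exact detours or long paths.

## 1. The theorem and previous work

In **Longest $(s,t)$-Detour** we are given an $n$-vertex digraph $G$, vertices $s,t$ and an integer $k\ge 0$. We ask for an $(s,t)$-path of length at least $\mathrm{dist}(s,t)+k$. Paths are always simple. In **$p$-Disjoint Paths** we ask whether $p$ given terminal pairs can be joined by paths that are vertex-disjoint except at common endpoints.

**Known results.**

- Bezáková, Curticapean, Dell and Fomin [1] proved that the problem is fixed-parameter tractable on undirected graphs. They also solved *Exact Detour*, which asks for length exactly $\mathrm{dist}(s,t)+k$, in time $6.745^k n^{O(1)}$ on all digraphs.
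- Fomin et al. [2] obtained time $45.5^k n^{O(1)}$ on classes where 3-Disjoint Paths is polynomial.
- Jacob, Włodarczyk and Zehavi [3] weakened the hypothesis to 2-Disjoint Paths, with time $46.308^k n^{O(1)}$.
- Independently, Hatzel, Majewski, Pilipczuk and Sokołowski [4] used a reduction to 2-Disjoint Paths to obtain time $2^{O(k)}n^4\log n$ on planar digraphs.

On general digraphs, the case $k=1$ is polynomial [5], and fixed-parameter tractability is listed as open in [6].

We reprove the main theorem of [3] in the following form.

> **Theorem.** Let $\mathcal C$ be a class of digraphs on which 2-Disjoint Paths is solvable in polynomial time. Then Longest $(s,t)$-Detour on $\mathcal C$ can be solved deterministically in time $45.57^k n^{O(1)}$.

The hypothesis has the same meaning as in [3]: the 2-Disjoint Paths algorithm may be run after deleting vertices from the input graph, as in Step 12 of the algorithm there. The proof applies verbatim to undirected graphs.

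**What is new.** The proofs in [2, 3, 4] all begin by running the Exact Detour algorithm to exclude solutions of moderate length. The proof in [3] then places five landmark vertices on a shortest solution and proves three structural lemmas about the resulting segments, one by a case analysis of good and bad edges. It also calls the long-path algorithm of [7].

Our proof needs none of these steps. We grow paths from $s$ one arc at a time and apply a single stopping rule. Until that rule applies, only the last $k$ vertices of a path matter, and they have to avoid fewer than $2k$ vertices. The stopping rule and this exchange lemma are the new ingredients.

The other ideas are borrowed. Growing and pruning a family of paths is the method of representative families [8, 9]. Shortcutting a shortest solution at a first intersection is familiar from work on long cycles and paths [7, 9, 10]. Our disjoint-paths queries have the same form as those in [3].

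The only outside tool is the standard derandomization of a biased two-colouring, which [3] also uses. It involves no graphs, and the appendix recalls its proof.

> **Fact** (lopsided universal families [11, 9]). Given an $n$-element set $V$ and $1\le k\le n$, one can list, in deterministic time $(27/4)^k2^{o(k)}n^{O(1)}$, a family $\mathcal F$ of subsets of $V$ with the following property. For all disjoint $A,B\subseteq V$ with $|A|\le k$ and $|B|\le 2k$, some $F\in\mathcal F$ contains $A$ and is disjoint from $B$.

## 2. The proof

Write $|P|$ for the number of arcs of a path $P$, and $P[a,b]$ for its subpath from $a$ to $b$. Put $d(v)=\mathrm{dist}_G(s,v)$ and $D=d(t)$. We assume $D<\infty$ and $1\le k\le n$, since the other cases are trivial. A *solution* is an $(s,t)$-path of length at least $D+k$.

Let $Q$ be a path from $s$ to a vertex $x$. Let $\mathrm{last}(Q)$ be the set of its last $k$ vertices, or all its vertices if it has fewer. A *completion* of $Q$ is an $(x,t)$-path $R$ such that the concatenation $QR$ is a path. Call $Q$

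- **good** if it is a prefix of a solution of minimum length;
- **winning** if some completion of $Q$ contains a vertex $v$ with $d(v)\le |Q|-k$.

Every solution is winning: take $v=t$. Conversely, if $R$ and $v$ witness that $Q$ is winning, then $QR$ is a solution, because

$$|QR|\ \ge\ |Q|+|R[v,t]|\ \ge\ |Q|+D-d(v)\ \ge\ D+k. \tag{1}$$

We can test whether $Q$ is winning in polynomial time. If $Q$ contains $t$, it is winning exactly when it is a solution. Otherwise, delete $V(Q)\setminus\{x\}$. For each remaining $v$ with $d(v)\le |Q|-k$, solve 2-Disjoint Paths for the pairs $(x,v)$ and $(v,t)$. For $v\in\{x,t\}$ this is just a reachability test.

> **Exchange Lemma.** Let $Q$ be an $(s,x)$-path of length $i$ that is good but not winning. There is a set $B$ of fewer than $2k$ vertices, disjoint from $Q$, such that every $(s,x)$-path $Q'$ of length $i$ with $\mathrm{last}(Q')\cap B=\emptyset$ is good.

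*Proof.* Let $QR$ be a solution of minimum length, and put

$$B=\{\,w\in V(R)\setminus\{x\}\ :\ D<i+|R[w,t]|<D+2k\,\}.$$

This set is disjoint from $Q$. It has fewer than $2k$ elements, since the lengths $|R[w,t]|$ are distinct.

Let $Q'$ be as in the statement. If $Q'$ meets $R$ only in $x$, then $Q'R$ is a solution of minimum length, and we are done. Otherwise, let $w$ be the first vertex of $Q'$ that lies on $R$. Then $w\ne x$. Put $j=|Q'[s,w]|$. Since $Q$ is not winning,

$$i-k<d(w)\le j<i. \tag{2}$$

By the choice of $w$, the walk $Q'[s,w]\,R[w,t]$ is an $(s,t)$-path. It is shorter than $QR$, so it is not a solution. Hence

$$D\le j+|R[w,t]|<D+k. \tag{3}$$

By (2) we have $0<i-j<k$, so $w\in\mathrm{last}(Q')$. Adding $0<i-j<k$ to (3) gives $w\in B$, a contradiction. ∎

**Algorithm.** Compute the family $\mathcal F$ of the Fact for $V=V(G)$. Let $\mathcal Q_0$ consist of the one-vertex path $s$. For $i=0,1,\dots,n-1$:

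1. **Test.** If some path in $\mathcal Q_i$ is winning, answer YES.
2. **Prune.** For each vertex $x$ and each $F\in\mathcal F$, mark one path $Q\in\mathcal Q_i$ that ends at $x$ and has $\mathrm{last}(Q)\subseteq F$, if there is one.
3. **Extend.** Let $\mathcal Q_{i+1}$ consist of all paths obtained by appending one arc to a marked path.

If the loop finishes, answer NO.

**Correctness.** A YES answer is correct by (1). Suppose that a solution exists but the algorithm answers NO. We show by induction that each of $\mathcal Q_0,\dots,\mathcal Q_n$ contains a good path. This is a contradiction, since no path has length $n$.

The one-vertex path $s$ is good. Let $i<n$, and let $Q\in\mathcal Q_i$ be good, with last vertex $x$. By Step 1, $Q$ is not winning. In particular it is not a solution, so $x\neq t$.

Take $B$ from the lemma, and take $F\in\mathcal F$ containing $\mathrm{last}(Q)$ and disjoint from $B$. In Step 2, $Q$ is a candidate for the pair $(x,F)$, so some path $Q'$ is marked for this pair. Since $\mathrm{last}(Q')\subseteq F$ avoids $B$, the lemma shows that $Q'$ is good. Since $x\ne t$, some one-arc extension of $Q'$ is good, and it lies in $\mathcal Q_{i+1}$.

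**Running time.** Each $\mathcal Q_i$ has at most $n^2|\mathcal F|$ members. Each member is tested once and compared with every $F\in\mathcal F$. Including the construction of $\mathcal F$, the total time is $(27/4)^{2k}2^{o(k)}n^{O(1)}$. Since $(27/4)^2=45.5625<45.57$, the theorem follows. ∎

## 3. A faster variant

A standard faster pruning routine improves the bound with no further graph theory.

> **Corollary.** The theorem holds with running time $15.19^k n^{O(1)}$.

*Proof.* Let $\mathcal A$ be a family of $p$-element subsets of an $n$-element set. A subfamily *$q$-represents* $\mathcal A$ if every set of at most $q$ elements that is disjoint from some member of $\mathcal A$ is also disjoint from some member of the subfamily. By [9], such a subfamily of size at most $\binom{p+q}{p}2^{o(p+q)}n^{O(1)}$ can be computed deterministically in time

$$\Big(|\mathcal A|\,(1+p/q)^q+\tbinom{p+q}{p}\Big)\,2^{o(p+q)}n^{O(1)}.$$

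In Step 2, for each $x$, apply this with $p=\min(k,i+1)$ and $q=2k$ to the sets $\mathrm{last}(Q)$ of the paths $Q\in\mathcal Q_i$ ending at $x$. Mark one such path for each retained set. The Exchange Lemma again guarantees that a good path is marked.

We still have $|\mathcal Q_i|\le(27/4)^k2^{o(k)}n^{O(1)}$, and $(1+p/q)^q\le(9/4)^k$. The bound follows from $\frac{27}{4}\cdot\frac94=15.1875$. ∎

## Appendix: the standard proof of the Fact

This is the hashing and splitting construction of [11, 9]. Let $V=\{1,\dots,n\}$, assume $n\ge4$, and put $r=\lceil\sqrt k\,\rceil$. Say that $F$ *separates* $(A,B)$ if $A\subseteq F$ and $F\cap B=\emptyset$.

*Small pairs.* Let $m\ge2$ and $a+b\le3r$. A universe of at most $m$ elements has at most $m^{3r}$ disjoint pairs $(A,B)$ with $|A|=a$ and $|B|=b$. A random set that includes each element independently with probability $1/3$ separates a given pair with probability $\pi=(1/3)^a(2/3)^b$. By conditional expectations, we can find in time $m^{O(r)}$ a set separating at least a $\pi$-fraction of the pairs not yet separated. Repeating this separates all pairs with $O(\pi^{-1}r\log m)$ sets, in total time $m^{O(r)}$.

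*Splitting.* Run over all partitions of $\{0,\dots,m-1\}$ into $r$ possibly empty intervals, and all sizes $(a_j,b_j)_{j=1}^r$ with $a_j+b_j\le3r$, $\sum a_j\le k$ and $\sum b_j\le2k$. Build the family above for $(a_j,b_j)$ on the $j$-th interval, and list all unions of one set from each family. Since $3k\le 3r^2$, every disjoint pair with $|A|\le k$ and $|B|\le2k$ fits one of these choices and is therefore separated. There are $(rm)^{O(r)}$ choices, so the time is $3^k(3/2)^{2k}(rm)^{O(r)}=(27/4)^k(rm)^{O(r)}$.

*Hashing.* For disjoint $A,B\subseteq V$ with $|A|\le k$ and $|B|\le 2k$, the positive integer $\prod_{u\in A,\,v\in B}|u-v|$ is at most $n^{2k^2}$. So one of the first $\lfloor2k^2\log_2 n\rfloor+1$ primes does not divide it, and $A$ and $B$ remain disjoint modulo that prime. For each of these primes $m$, put into $\mathcal F$ the preimages modulo $m$ of all sets from the splitting step.

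These primes have size $(k\log n)^{O(1)}$, so the total time is $(27/4)^k(k\log n)^{O(\sqrt k)}n^{O(1)}$. This is the stated bound, because $\sqrt k\log\log n\le k^{3/4}+(\log\log n)^3$. ∎
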